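\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\F}{\mathcal F}
\newcommand{\B}{\mathcal B}
\newcommand{\OO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[The large sieve for characters of fixed order]{On the large sieve for Dirichlet characters of fixed order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11N35, 11L40; Secondary 11A15, 11L05, 11M41.}
\keywords{Large sieve; Dirichlet characters of fixed order; Large values of character sums; Power residue symbols}

\begin{abstract}
We study the large sieve for primitive Dirichlet characters of a fixed order $n\geq3$, of conductor at most $Q$, and without quadratic local factors. We prove that they are quasi-orthogonal on the integers up to $M$ as soon as $M\geq Q^{5/3}$. For $n\neq3,4,6$, only the classical range $M\geq Q^{2}$ was available. For cubic characters we obtain the range $M\geq Q^{34/21}$, which improves on a theorem of Baier and Young. The proofs combine the oscillation of root numbers, the Hal\'asz--Montgomery inequality, and the Lindel\"of bound that follows from the recently proved Riemann hypothesis for Dedekind zeta functions. Without the last ingredient we still reach $M\geq Q^{2-1/(2n)}$.
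\end{abstract}

\maketitle

\section{Introduction}

Large sieve inequalities measure how close a family of characters comes to being orthogonal on a short interval. They underlie most mean value, large value and zero-density estimates for $L$-functions; see \cite[Chaps.~7, 9, 10]{IK} and \cite{Mont} for accounts of these applications.

Fix $n\geq3$. Let $\F_n(Q)$ be the set of primitive Dirichlet characters $\chi$ of conductor $q_\chi\leq Q$ such that $\chi^n$ is principal and $\chi^2$ is primitive.\footnote{The condition on $\chi^2$ is automatic for odd $n$. For even $n$ it cannot be dropped; see Remark~\ref{rem:even}.} It has $Q^{1+o(1)}$ elements. We write $\Delta_n(Q,M)$ for the least number such that
\[
\sum_{\chi\in\F_n(Q)}\Big|\sum_{m\leq M}a_m\chi(m)\Big|^2\leq\Delta_n(Q,M)\sum_{m\leq M}|a_m|^2
\]
for all complex $a_m$. Testing on a single character and on the indicator function of the $n$-th powers, and comparing with the classical large sieve \cite[Thm.~7.13]{IK}, one finds
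\begin{equation}\label{trivial}
M+Q^{1-\eps}M^{1/n}\ll\Delta_n(Q,M)\ll M+Q^2 .
\end{equation}
Let $\theta_n$ be the infimum of the $\theta$ for which $\Delta_n(Q,M)\ll(QM)^\eps(M+Q^\theta)$. Then $n/(n-1)\leq\theta_n\leq2$. The upper bound makes no use of the sparseness of the family, and it is natural to ask whether $\theta_n<2$. Inserting the Lindel\"of hypothesis in the Hal\'asz--Montgomery inequality gives
\begin{equation}\label{HT}
\Delta_n(Q,M)\ll Q^\eps(M+QM^{1/2}),
\end{equation}
which does not decide this.

The study of the large sieve for characters of fixed order goes back to Elliott \cite{Ell}. Heath-Brown treated real characters \cite{HB95} and cubic characters of $\mathbb Z[e^{2\pi i/3}]$ \cite{HB00}, and Blomer, Goldmakher and Louvel \cite{BGL} treated $n$-th order characters of fields containing the $n$-th roots of unity. For cubic and sextic Dirichlet characters, and $a_m$ supported on squarefree integers, Baier and Young \cite{BY} obtained the constant
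\begin{equation}\label{BY}
(QM)^\eps\min\big\{Q^{\frac53}+M,\ Q^{\frac43}+Q^{\frac12}M,\ Q^{\frac{11}9}+Q^{\frac23}M,\ Q+Q^{\frac13}M^{\frac53}+M^{\frac{12}5}\big\}.
\end{equation}
Gao and Zhao \cite{GZ12,GZ21} proved quartic analogues, with $3/2$ in place of $5/3$ in the first term. These are the orders for which the cyclotomic field is quadratic. Balestrieri and Rome \cite{BR} gave inequalities for arbitrary prime order, but to our knowledge $\theta_n<2$ has not been shown for any $n\neq3,4,6$, even conditionally.

Our main result answers the question for every order, with an exponent that does not depend on $n$.\footnote{Theorems~\ref{main1} and~\ref{main2} use the Riemann hypothesis for Dedekind zeta functions, which we quote from recent preprints as Theorem~\ref{ERH}. It enters only through Lemma~\ref{Lind}, so they may also be read as consequences of the Lindel\"of hypothesis for ray class $L$-functions of cyclotomic fields. Theorem~\ref{main3} does not use it.}

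\begin{theorem}\label{main1}
For every $n\geq3$ and all $Q,M\geq1$,
\[
\Delta_n(Q,M)\ll_{n,\eps}Q^\eps\big(M+Q^{5/4}M^{1/4}\big).
\]
In particular, $\theta_n\leq5/3$.
\end{theorem}

In terms of large values, if $|a_m|\leq1$ and $Q=M^{3/5}$, then $|\sum_{m\leq M}a_m\chi(m)|\geq M^\sigma$ holds for only $O(M^{2-2\sigma+\eps})$ characters in $\F_n(Q)$. This is non-trivial for $\sigma>7/10$, whereas \eqref{HT} says nothing for $\sigma\leq3/4$, whatever the size of $Q$. The corresponding barrier for the characters $m^{it}$ was passed by Guth and Maynard \cite{GM}.

Let us outline the proof. As in \cite{BY}, we dualize and apply Poisson summation. The root number of $\chi\bar\psi$ then produces a factor $\chi(q_\psi)\bar\psi(q_\chi)$ in which the two characters cannot be separated. For $n=3,4,6$ this factor is a single power residue symbol, to which a known large sieve applies. For other $n$ it is a product of many conjugate symbols, and no such inequality is available. We show that it is nevertheless a non-principal Hecke character in the ideal that parametrizes $\chi$. We then apply the Hal\'asz--Montgomery inequality to this ideal and the dual variable jointly, and gain a square root in each of them.

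For cubic characters the same reduction can be followed by a second Poisson summation, and we obtain more.

\begin{theorem}\label{main2}
For all $Q,M\geq1$,
\[
\Delta_3(Q,M)\ll_\eps Q^\eps\big(M+Q^{68/63}M^{1/3}\big).
\]
In particular, $\theta_3\leq34/21$.
\end{theorem}

Here $34/21\approx1.619$, to be compared with $5/3\approx1.667$. The bound is smaller than \eqref{BY} throughout the range $Q\leq M<Q^{5/3}$. We do not reach the lower bound in \eqref{trivial}, but miss it by a factor of at most $Q^{5/63+\eps}$. Finally, the inequality $\theta_n<2$ can be had from classical tools alone.

\begin{theorem}\label{main3}
For every $n\geq3$ and all $Q,M\geq1$,
\[
\Delta_n(Q,M)\ll_{n,\eps}Q^\eps\big(M+Q^{2-1/(2n)}\big).
\]
\end{theorem}

Section~\ref{sec:refl} reduces all three theorems to a mean value estimate involving the root numbers. We prove Theorem~\ref{main1} in Section~\ref{sec:gen} and Theorem~\ref{main2} in Section~\ref{sec:cub}. Appendix~\ref{app} contains the proof of Theorem~\ref{main3}.

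The letter $\eps$ denotes an arbitrarily small positive number, not necessarily the same at each occurrence, and implied constants may depend on $\eps$ and $n$. We assume, as we may, that $Q$ is large. We write $e(x)=e^{2\pi ix}$ and $\|b\|^2=\sum|b_r|^2$. The \emph{sieve constant} of a matrix is the square of its operator norm on $\ell^2$; by duality, it is unchanged by transposition.

\section{The reflection argument}\label{sec:refl}

\subsection{Two standard tools}

We use the Hal\'asz--Montgomery inequality in the following form (cf.\ \cite[Chap.~1]{Mont}).

\begin{lemma}\label{HM}
Let $u_{r,x}$ be bounded complex numbers, where $r$ runs over a finite set and $x$ over a countable set. Let $w(x)\geq0$ be summable, with $w(x)\gg1$ on a finite set $\mathcal X$. Then the sieve constant of the matrix $(u_{r,x})$, $x\in\mathcal X$, is
\[
\ll\max_r\sum_{r'}\Big|\sum_xw(x)u_{r,x}\overline{u_{r',x}}\Big|.
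\]
\end{lemma}

\begin{proof}
Expand $\sum_xw(x)|\sum_rb_ru_{r,x}|^2$ and use $2|b_rb_{r'}|\leq|b_r|^2+|b_{r'}|^2$.
\end{proof}

The Riemann hypothesis for Dirichlet $L$-functions is due to Alp\"oge, with Claude; see \cite{Banks} for an account. For its extension to all number fields we refer to \cite{ERH1,ERH2}.

\begin{theorem}\label{ERH}
For every number field $E$, all zeros of $\zeta_E(s)$ with $0<\Re s<1$ lie on the line $\Re s=1/2$.
\end{theorem}

\begin{lemma}\label{Lind}
Let $F_1,\dots,F_j$ be fixed number fields. Let $\xi_i$ be a non-principal ray class character of $F_i$, not necessarily primitive, to a modulus of norm at most $Z$. If $\prod_iL(s,\xi_i)=\sum_mc(m)m^{-s}$, then
\[
\sum_{m\geq1}c(m)e^{-m/X}\ll X^{1/2}Z^\eps\qquad(X>0).
\]
\end{lemma}

\begin{proof}
The zeta function of a ray class field is the product of the primitive $L$-functions attached to it, and these are holomorphic for $s\neq1$. By Theorem~\ref{ERH} each satisfies the Riemann hypothesis, and hence the Lindel\"of bound \cite[Cor.~5.20]{IK}. The missing Euler factors contribute $O(Z^\eps)$. Thus $L(\frac12+it,\xi_i)\ll(Z(1+|t|))^\eps$. As every $L(s,\xi_i)$ is entire,
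\begin{equation}\label{Mellin}
\sum_{m\geq1}c(m)e^{-m/X}=\frac1{2\pi i}\int_{(\sigma)}\prod_iL(s,\xi_i)\,\Gamma(s)X^s\,\mathrm ds
\end{equation}
for every $\sigma>0$, and we take $\sigma=1/2$.
\end{proof}

\subsection{Removing the primes that divide $n$}

Only finitely many primitive characters of order dividing $n$ have a conductor composed of primes dividing $n$. We fix this factor of $\chi$ and absorb it into $a_m$. At the cost of a constant, we may therefore replace $\F_n(Q)$ by
\[
\F(Q)=\{\chi\in\F_n(Q):(q_\chi,n)=1\}.
\]
Every $\chi\in\F(Q)$ has squarefree conductor, and its component at each prime $p\mid q_\chi$ has an order $d\geq3$ dividing $n$. The product of any subset of these components lies again in $\F(Q)$. The number of $\chi\in\F(Q)$ with a given conductor is $O(Q^\eps)$.

Note that \eqref{HT} now follows from Lemmas~\ref{HM} and~\ref{Lind}, with $w(m)=e^{-m/M}$.

\subsection{Poisson summation}

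Let $\Sigma(Q,K)$ be the least number such that
\begin{equation}\label{Sigma}
\sum_{\chi\in\F(Q)}\sum_{1\leq h\leq K}\Big|\sum_{\psi\in\F(Q)}b_\psi\,\chi(q_\psi)\bar\psi(q_\chi)\psi(h)\Big|^2\leq\Sigma(Q,K)\|b\|^2
\end{equation}
for all complex $b_\psi$. It is non-decreasing in $K$. The next lemma does not use Theorem~\ref{ERH}.

\begin{lemma}\label{refl}
For $1\leq M\leq Q^2$,
\[
\Delta_n(Q,M)\ll Q^\eps\Big(M+M^{1/2}\,\Sigma\big(Q,Q^{2+\eps}/M\big)^{1/2}\Big).
\]
\end{lemma}

\begin{proof}
By duality and a dyadic subdivision, it suffices to estimate
\[
S=\sum_{m\in\mathbb Z}e^{-\pi m^2/M^2}\Big|\sum_\chi b_\chi\chi(m)\Big|^2,
\]
where $b_\chi$ is supported on the $\chi\in\F(Q)$ with $R/2<q_\chi\leq R$, for some $1\leq R\leq Q$. We open the square and sort the pairs $(\chi,\chi')$ according to $g=(q_\chi,q_{\chi'})$. If $g>R/2$, then $q_\chi=q_{\chi'}$, and these pairs contribute $O(Q^\eps M\|b\|^2)$.

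Let $g\leq R/2$. Write $\chi=\lambda\chi_1$ and $\chi'=\lambda'\chi_2$, where $\lambda,\lambda'$ have conductor $g$ and $\chi_j$ has conductor $q_j$. The numbers $g,q_1,q_2$ are pairwise coprime, and $q_1,q_2>1$. With $c=gq_1q_2$, Poisson summation gives
\[
\sum_{m\in\mathbb Z}e^{-\pi m^2/M^2}\chi\bar\chi'(m)=\frac Mc\sum_{h\in\mathbb Z}e^{-\pi(hM/c)^2}\sum_{x\bmod c}\chi\bar\chi'(x)e\Big(\frac{hx}c\Big).
\]
By the Chinese remainder theorem and the primitivity of $\chi_1$ and $\chi_2$, the sum over $x$ equals
\[
G(h)\,\lambda\bar\lambda'(q_1q_2)\,\chi_1(gq_2)\,\bar\chi_2(gq_1)\,\tau(\chi_1)\tau(\bar\chi_2)\,\bar\chi_1(h)\chi_2(h),
\]
where $\tau$ is the Gauss sum and $G(h)=\sum_{x\bmod g}\lambda\bar\lambda'(x)e(hx/g)$. In particular the term $h=0$ vanishes. Since $g$ is squarefree, $|G(h)|^2\leq g\,(h,g)$, so that
\begin{equation}\label{Gbound}
\sum_{0<|h|\leq H}|G(h)|^2\ll g^{1+\eps}H\qquad(H>0).
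\end{equation}

Fix $g,\lambda,\lambda'$. For $(q_j,g)=1$ put
\[
u_{\chi_1}=b_{\lambda\chi_1}\lambda\bar\lambda'(q_1)\chi_1(g)\frac{\tau(\chi_1)}{\sqrt{q_1}},\qquad
v_{\chi_2}=\overline{b_{\lambda'\chi_2}}\,\lambda\bar\lambda'(q_2)\bar\chi_2(g)\frac{\tau(\bar\chi_2)}{\sqrt{q_2}},
\]
and let these coefficients be zero otherwise. The corresponding part of $S$ is
\[
S_{\lambda,\lambda'}=\frac Mg\sum_{h\neq0}G(h)\sum_{\chi_1,\chi_2}\frac{u_{\chi_1}v_{\chi_2}}{\sqrt{q_1q_2}}\,e^{-\pi(hM/c)^2}\chi_1(q_2)\bar\chi_2(q_1)\bar\chi_1(h)\chi_2(h).
\]
We have dropped the condition $(q_1,q_2)=1$, because the factor $\chi_1(q_2)$ enforces it.

As $c\leq R^2/g$, the terms with $|h|>H:=Q^\eps R^2/(gM)$ are negligible. In the remaining terms we separate $h$, $q_1$ and $q_2$ by means of
\begin{equation}\label{sep}
e^{-y}=\frac1{2\pi i}\int_{(\eps)}\Gamma(s)y^{-s}\,\mathrm ds,
\end{equation}
at the cost of a factor $Q^\eps$. We treat the two signs of $h$ separately, absorbing $\chi_2(-1)$ into $v_{\chi_2}$, and apply the Cauchy--Schwarz inequality to the sum over $(\chi_1,h)$. Since $\sqrt{q_1q_2}\asymp R/g$, it follows from \eqref{Sigma} and \eqref{Gbound} that, up to a negligible error,
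\[
S_{\lambda,\lambda'}\ll Q^\eps\frac MR\,(gH)^{1/2}\,\Sigma(Q,H)^{1/2}\|u\|\|v\|\ll Q^\eps M^{1/2}\,\Sigma\big(Q,Q^{2+\eps}/M\big)^{1/2}\big(\|u\|^2+\|v\|^2\big).
\]
Each $\chi$ has $O(Q^\eps)$ factorizations $\lambda\chi_1$, and for each $\lambda$ there are $O(Q^\eps)$ choices of $\lambda'$. Hence the sum of $\|u\|^2+\|v\|^2$ over $g,\lambda,\lambda'$ is $O(Q^\eps\|b\|^2)$.
\end{proof}

\section{Oscillation of the root numbers}\label{sec:gen}

\subsection{A family of Hecke characters}\label{param}

Let $\mathcal D$ be the set of divisors $d\geq3$ of $n$. For $d\in\mathcal D$, let $(\cdot/\cdot)_d$ be the $d$-th power residue symbol of $F_d=\mathbb Q(e(1/d))$. Let $\mathcal I$ be the monoid of tuples $\fa=(\fa_d)_{d\in\mathcal D}$, where $\fa_d$ is an integral ideal of $F_d$ prime to $n$, and put
\[
N\fa=\prod_{d\in\mathcal D}N\fa_d,\qquad\chi_\fa(m)=\prod_{d\in\mathcal D}\Big(\frac m{\fa_d}\Big)_d\quad(m\in\mathbb Z).
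\]
There are $O(q^\eps)$ tuples of norm $q$.

If there is a character of order $d$ modulo a prime $p$, then $p\equiv1\pmod d$, so $p$ splits completely in $F_d$. For a prime $\mathfrak p\mid p$, the character $m\mapsto(m/\mathfrak p)_d$ has order $d$, and $(m/\sigma\mathfrak p)_d=\sigma\big((m/\mathfrak p)_d\big)$ for $\sigma\in\operatorname{Gal}(F_d/\mathbb Q)$. Hence the $\varphi(d)$ primes above $p$ correspond bijectively to the $\varphi(d)$ characters of order $d$ modulo $p$. Every $\chi\in\F(Q)$ is therefore of the form $\chi_\fa$ with $N\fa=q_\chi$, and then
\begin{equation}\label{xi}
\chi(q_\psi)\bar\psi(q_\chi)=\xi_\psi(\fa),\qquad\text{where }\ \xi_\psi(\fa):=\chi_\fa(q_\psi)\bar\psi(N\fa).
\end{equation}
The function $\xi_\psi$ is completely multiplicative on $\mathcal I$.

\begin{lemma}\label{nonprin}
Let $\psi,\psi'\in\F(Q)$ have different conductors $q,q'$. Then
\[
\sum_{\fa\in\mathcal I}\xi_\psi(\fa)\overline{\xi_{\psi'}(\fa)}\,N\fa^{-s}=\prod_{d\in\mathcal D}L(s,\xi_d),
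\]
where $\xi_d$ is a non-principal ray class character of $F_d$ to a modulus of norm $O(Q^{2\varphi(d)})$.
\end{lemma}

\begin{proof}
Put $r=q\,q'^{\,d-1}$. The identity holds with
\[
\xi_d(\mathfrak b)=\Big(\frac r{\mathfrak b}\Big)_d\,\bar\psi\psi'(N\mathfrak b)
\]
on the ideals $\mathfrak b$ of $F_d$ prime to $nqq'$. The extension $F_d(r^{1/d})/F_d$ is unramified outside $nqq'$ and at most tamely ramified above $qq'$. Above $n$, its completions range over a finite set depending only on $n$. By Artin reciprocity, $\xi_d$ is thus a ray class character modulo $n^Aqq'$, where $A$ depends only on $n$.

Since $r$ is rational, complex conjugation gives $(r/\bar{\mathfrak b})_d=\overline{(r/\mathfrak b)_d}$, while $N\bar{\mathfrak b}=N\mathfrak b$. Therefore
\[
\xi_d(\mathfrak b)\overline{\xi_d(\bar{\mathfrak b})}=\Big(\frac{r^2}{\mathfrak b}\Big)_d .
\]
If $\xi_d$ were principal, all but finitely many primes would split completely in the Kummer extension generated by a $d$-th root of $r^2$, and $r^2$ would be a $d$-th power in $F_d$. However, some prime $p$ divides exactly one of the squarefree numbers $q,q'$. It is unramified in $F_d$, so the valuation of $r^2$ at a prime above $p$ is $\pm2$ modulo $d$. This is a contradiction, because $d\geq3$.
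\end{proof}

\subsection{Proof of Theorem~\ref{main1}}

Let $K\geq1$. By \eqref{xi}, $\Sigma(Q,K)$ is at most the sieve constant of the matrix $(\xi_\psi(\fa)\psi(h))$, whose rows are indexed by $\psi\in\F(Q)$ and whose columns are indexed by the pairs $(\fa,h)$ with $N\fa\leq Q$ and $h\leq K$. Lemma~\ref{HM} gives
\[
\Sigma(Q,K)\ll\max_\psi\sum_{\psi'}\Big|\sum_{\fa\in\mathcal I}\xi_\psi(\fa)\overline{\xi_{\psi'}(\fa)}e^{-N\fa/Q}\Big|\,\Big|\sum_{h\geq1}\psi\bar\psi'(h)e^{-h/K}\Big|.
\]
There are $O(Q^\eps)$ characters $\psi'$ with $q_{\psi'}=q_\psi$, and each contributes $O(Q^{1+\eps}K)$. For any other $\psi'$, Lemmas~\ref{nonprin} and~\ref{Lind} bound the sum over $\fa$ by $O(Q^{1/2+\eps})$. The character $\psi\bar\psi'$ is then non-principal too, so the sum over $h$ is $O(K^{1/2}Q^\eps)$. Hence
\[
\Sigma(Q,K)\ll Q^\eps\big(QK+Q^{3/2}K^{1/2}\big).
\]
For $Q\leq M\leq Q^2$, Lemma~\ref{refl} now yields
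\[
\Delta_n(Q,M)\ll Q^\eps\big(M+Q^{3/2}+Q^{5/4}M^{1/4}\big)\ll Q^\eps\big(M+Q^{5/4}M^{1/4}\big).
\]
For $M<Q$ the same bound follows from \eqref{HT}, and for $M>Q^2$ from \eqref{trivial}. Finally, $Q^{5/4}M^{1/4}\leq M+Q^{5/3}$. This proves Theorem~\ref{main1}.

\begin{remark}\label{rem:even}
Let $n$ be even and let $\chi_0$ be a fixed primitive character of order $n$. Its twists by the Legendre symbols modulo large primes have order $n$, and $Q^{1+o(1)}$ of them have conductor at most $Q$. If they were admitted, the sequence equal to $\bar\chi_0(m)$ on the squares and to zero elsewhere would show that \eqref{HT} is essentially sharp.
\end{remark}

\section{Cubic characters}\label{sec:cub}

In this section $n=3$. We estimate $\Sigma(Q,K)$ by lengthening the sum over $\chi$ and then applying Poisson summation to it. The dual frequencies are split according to the size of their cubefree part. Dunn and Radziwi\l\l\ \cite{DR} also use the Riemann hypothesis after this Poisson summation, to control the frequencies that are not cubes. Our coefficients are arbitrary, so the cancellation has to be taken from the Gram matrix instead.

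\subsection{Lemmas on cubic symbols}

Let $\OO=\mathbb Z[e(1/3)]$. An element of $\OO$ is \emph{primary} if it is $1$ modulo $3$. For primary $\beta$ we write $\chi_\beta=(\cdot/\beta)_3$. If $\alpha,\beta$ are primary and $x\in\OO$, then
\begin{equation}\label{recip}
\chi_\alpha(\beta)=\chi_\beta(\alpha),\qquad\chi_{\bar\beta}(\bar x)=\overline{\chi_\beta(x)}.
\end{equation}
Let $\B(Q)$ be the set of primary $\beta$ whose norm is squarefree and at most $Q$. By Section~\ref{param}, the map $\beta\mapsto\chi_\beta|_{\mathbb Z}$ is a bijection from $\B(Q)$ onto $\F(Q)$, and the conductor is $N\beta$.

For $x\neq0$, the map $(\beta)\mapsto\chi_\beta(x)$ is a ray class character modulo $9x$, which is principal only when $x$ is a cube. By Lemma~\ref{Lind}, for $P\geq1$,
\begin{equation}\label{kernel}
\sum_{\beta\text{ primary}}\chi_\beta(x)e^{-N\beta/P}\ll
\begin{cases}P&\text{if $x$ is a cube,}\\ P^{1/2}(Nx)^\eps&\text{otherwise.}\end{cases}
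\end{equation}

The first lemma lengthens a sum by inserting cubes. Devices of this kind appear in \cite{HB95} and, with squares, in \cite{Li}.

\begin{lemma}\label{inflate}
Let $\mathcal V$ be a finite set of at least $2\log Q$ pairwise coprime elements of $\OO$. Given $b_\beta$ for $\beta\in\B(Q)$, there are $b'_\beta$ with $|b'_\beta|\leq2|b_\beta|$ such that, for all $x\in\OO$,
\[
\Big|\sum_\beta b_\beta\chi_\beta(x)\Big|^2\leq\frac1{|\mathcal V|}\sum_{v\in\mathcal V}\Big|\sum_\beta b'_\beta\chi_\beta(xv^3)\Big|^2 .
\]
\end{lemma}

\begin{proof}
The number $\rho_\beta=|\mathcal V|^{-1}\sum_v\chi_\beta(v^3)$ is the proportion of $v\in\mathcal V$ that are prime to $\beta$. As $\beta$ has at most $\log Q$ prime factors, $\rho_\beta\geq1/2$. Take $b'_\beta=b_\beta/\rho_\beta$ and apply the Cauchy--Schwarz inequality.
\end{proof}

The second is the Poisson formula in the form used in \cite{HB00}. Put $W(y)=e^{-2\pi y/\sqrt3}$.

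\begin{lemma}\label{Poisson}
There are numbers $\gamma(\beta)$ of modulus $1$ such that, for $X>0$ and coprime $\beta_1,\beta_2\in\B(Q)$, not both equal to $1$,
\[
\sum_{a\in\OO}W\Big(\frac{Na}X\Big)\chi_{\beta_1}\bar\chi_{\beta_2}(a)=\frac{X\gamma(\beta_1)\overline{\gamma(\beta_2)}}{|\beta_1\beta_2|}\sum_{0\neq k\in\OO}W\Big(\frac{X\,Nk}{N(\beta_1\beta_2)}\Big)\bar\chi_{\beta_1}\chi_{\beta_2}(k).
\]
\end{lemma}

\begin{proof}
Let $\breve e(z)=e(\operatorname{Tr}(z/\sqrt{-3}))$. Both the lattice $\OO$ and the function $W(|z|^2)$ are self-dual for the pairing $\breve e(zz')$. With $c=\beta_1\beta_2$, the left side is therefore
\[
\frac X{Nc}\sum_{k\in\OO}W\Big(\frac{X\,Nk}{Nc}\Big)\sum_{x\bmod c}\chi_{\beta_1}\bar\chi_{\beta_2}(x)\,\breve e\Big(\frac{kx}c\Big).
\]
Put $\gamma(\beta)=|\beta|^{-1}\sum_{x\bmod\beta}\chi_\beta(x)\breve e(x/\beta)$. The inner sum equals
\[
\chi_{\beta_1}(\beta_2)\bar\chi_{\beta_2}(\beta_1)\,|c|\,\gamma(\beta_1)\overline{\gamma(\beta_2)}\,\bar\chi_{\beta_1}\chi_{\beta_2}(k),
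\]
and the first two factors cancel by \eqref{recip}.
\end{proof}

\subsection{The dual sum}

For $K,P,Y\geq1$, let $D(K,P,Y)$ be the least number such that
\begin{equation}\label{Ddef}
\sum_{1\leq h\leq K}\ \sum_{0<Nk\leq Y}\Big|\sum_{\beta\in\B(P)}b_\beta\chi_\beta(h)\bar\chi_\beta(k)\Big|^2\leq D(K,P,Y)\|b\|^2
\end{equation}
for all complex $b_\beta$. Here $h$ is a rational integer and $k\in\OO$.

\begin{lemma}\label{dual}
We have
\[
D(K,P,Y)\ll(KPY)^\eps\Big(Y^{1/3}\big(PK^{1/3}+P^{5/6}K\big)+Y\big(P^{1/2}K^{1/2}+K\big)\Big).
\]
\end{lemma}

\begin{proof}
Write $k=k_0v^3$ with $k_0$ cubefree, and restrict to a dyadic range $Y_0/2<Nk_0\leq Y_0$, where $1\leq Y_0\leq Y$. There are $O((Y/Y_0)^{1/3})$ values of $v$, and for each of them $\bar\chi_\beta(v^3)$ can be absorbed into $b_\beta$. It thus suffices to bound $(Y/Y_0)^{1/3}D_0$, where $D_0$ is defined as in \eqref{Ddef} with $k$ restricted to the cubefree elements of norm at most $Y_0$. We omit factors $(KPY)^\eps$ and distinguish two cases.

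\smallskip
\noindent\textbf{Case 1:} $Y_0\leq P^{1/2}$. We apply Lemma~\ref{HM} with $r=(h,k)$ and $w(\beta)=e^{-N\beta/P}$. By \eqref{kernel},
\[
D_0\ll P\nu+KY_0P^{1/2},
\]
where $\nu$ is the maximum over $(h,k)$ of the number of pairs $(h',k')$ for which $hk^2h'^2k'$ is a cube.

For such a pair, $k'/k$ is a rational number times a cube. If $\varpi$ is a prime of $\OO$ not dividing $3Nk$, the valuations of $k'$ at $\varpi$ and $\bar\varpi$ are thus congruent modulo $3$, and hence equal, since $k'$ is cubefree. So $k'$ is the product of a positive integer not exceeding $Y_0^{1/2}$ and a cubefree element composed of primes dividing $3Nk$. This leaves $J\ll Y_0^{1/2+\eps}$ possibilities for $k'$.

A rational number that is a cube in $F_3$ is a rational cube, as one sees by taking norms. Hence $k'$ determines the cubefree part $h_0$ of $h'$. Conversely, $h_0$ determines $k'$ up to sign. At most $(K/h_0)^{1/3}$ integers $h'\leq K$ have cubefree part $h_0$, and therefore
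\[
\nu\leq2\sum_{j\leq J}(K/j)^{1/3}\ll K^{1/3}Y_0^{1/3+\eps}.
\]
It follows that
\[
(Y/Y_0)^{1/3}D_0\ll Y^{1/3}\big(PK^{1/3}+KY_0^{2/3}P^{1/2}\big)\leq Y^{1/3}\big(PK^{1/3}+P^{5/6}K\big).
\]

\smallskip
\noindent\textbf{Case 2:} $Y_0>P^{1/2}$. Let $T$ be the matrix with entries $\bar\chi_\beta(k)e^{-N\beta/(2P)}$, whose rows are indexed by the cubefree $k$ with $Nk\leq Y_0$ and whose columns are indexed by all primary $\beta$. For cubefree $k,k'$, the product $k^2k'$ is a cube only if $k'=\pm k$. Write $TT^*=A+E$, where $A$ consists of the entries with $k'=\pm k$. By \eqref{kernel}, the operator norm of $A$ is at most $CP$ for an absolute constant $C$, and the Hilbert--Schmidt norm of $E$ satisfies $\|E\|_{\mathrm{HS}}\ll Y_0P^{1/2}$.

Let $e_j$ be an orthonormal basis of eigenvectors of $TT^*$, with eigenvalues $\mu_j$. Then $\mu_j-CP\leq\langle Ee_j,e_j\rangle$, so that
\[
\sum_j\max(\mu_j-CP,0)^2\leq\|E\|_{\mathrm{HS}}^2 .
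\]
The operator $U=T^*T$ has the same non-zero eigenvalues as $TT^*$. Let $U'$ be obtained from $U$ by replacing each eigenvalue $\mu$ with $\max(\mu-CP,0)$. In the sense of Hermitian forms,
\[
0\leq U'\leq U\leq CP\cdot I+U',\qquad\text{and moreover}\qquad\|U'\|_{\mathrm{HS}}\ll Y_0P^{1/2}.
\]

Put $c_\beta=b_\beta e^{N\beta/(2P)}$ for $\beta\in\B(P)$ and $c_\beta=0$ otherwise, and let $x_h=(c_\beta\chi_\beta(h))_\beta$. The sum to be estimated is
\begin{align*}
\sum_{h\leq K}\langle Ux_h,x_h\rangle&\ll PK\|c\|^2+\sum_{h\geq1}e^{-h/K}\langle U'x_h,x_h\rangle\\
&=PK\|c\|^2+\sum_{\beta,\beta'}U'(\beta',\beta)\,c_\beta\overline{c_{\beta'}}\sum_{h\geq1}\chi_\beta\bar\chi_{\beta'}(h)e^{-h/K}.
\end{align*}
Since $0\leq U'(\beta,\beta)\leq U(\beta,\beta)\ll Y_0$, the diagonal contributes $O(KY_0\|c\|^2)$. For distinct $\beta,\beta'\in\B(P)$ the Dirichlet character $\chi_\beta\bar\chi_{\beta'}$ is non-principal, and the sum over $h$ is $O(K^{1/2})$ by Lemma~\ref{Lind}. By the Cauchy--Schwarz inequality these terms contribute $O(K^{1/2}\|U'\|_{\mathrm{HS}}\|c\|^2)$. As $\|c\|\ll\|b\|$, we have shown that $D_0\ll PK+Y_0(K+P^{1/2}K^{1/2})$. Because $P^{1/2}<Y_0\leq Y$,
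\[
(Y/Y_0)^{1/3}D_0\ll Y^{1/3}P^{5/6}K+Y\big(K+P^{1/2}K^{1/2}\big).\qedhere
\]
\end{proof}

\subsection{A mean value estimate}

\begin{lemma}\label{mean}
For $1\leq K,X\leq Q^2$ and complex $b_\beta$, the sum
\[
\sum_{1\leq h\leq K}\ \sum_{Na\leq X}\Big|\sum_{\beta\in\B(Q)}b_\beta\chi_\beta(ah)\Big|^2
\]
is
\[
\ll Q^\eps\Big(XK+X^{2/3}Q^{2/3}K^{1/3}+X^{2/3}Q^{1/2}K+Q^{3/2}K^{1/2}+QK\Big)\|b\|^2 .
\]
\end{lemma}

\begin{proof}
We may restrict $\beta$ to a dyadic range $R/2<N\beta\leq R$ with $R\leq Q$. We insert the weight $W(Na/X)$, extend the sum to all $a\in\OO$, and open the square. Write the resulting pair of moduli as $g\beta_1$ and $g\beta_2$, where $g,\beta_1,\beta_2$ are primary and pairwise coprime. If $Ng>R/2$, then $\beta_1=\beta_2=1$, and these terms contribute $O(XK\|b\|^2)$.

Fix $g$ with $Ng\leq R/2$, so that $\beta_1,\beta_2\neq1$, and put $P=R/Ng$. Then $|\beta_1\beta_2|\asymp P$. The factor $|\chi_g(a)|^2$ restricts $a$ to be prime to $g$, so the sum over $a$ equals
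\[
\sum_{t\mid g}\mu(t)\chi_{\beta_1}\bar\chi_{\beta_2}(t)\sum_{a\in\OO}W\Big(\frac{Na}{X_1}\Big)\chi_{\beta_1}\bar\chi_{\beta_2}(a),\qquad X_1=\frac X{Nt},
\]
where $t$ runs over the primary divisors of $g$. We fix $t$ and apply Lemma~\ref{Poisson}. The frequencies with $Nk>Y:=Q^\eps P^2/X_1$ are negligible, so we may suppose that $Y\geq1$. In the remaining terms we separate $k,\beta_1,\beta_2$ by \eqref{sep}. We detect the condition $(\beta_1,\beta_2)=1$ by summing $\mu(\delta)$ over the common primary divisors $\delta$ of $\beta_1$ and $\beta_2$.

For fixed $\delta,h,k$ and a fixed value of the Mellin variable, the sums over $\beta_1$ and $\beta_2$ are now independent. Up to complex conjugation, each has the shape of the inner sum in \eqref{Ddef}. By the Cauchy--Schwarz inequality in $(h,k)$, the contribution of $(g,t)$ is
\[
\ll Q^\eps\,\frac{X_1}P\,D(K,P,Y)\sum_\delta\ \sum_{g\delta\mid\beta}|b_\beta|^2 .
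\]
By Lemma~\ref{dual},
\[
\frac{X_1}P\,D(K,P,Y)\ll Q^\eps\Big(X_1^{2/3}P^{2/3}K^{1/3}+X_1^{2/3}P^{1/2}K+P^{3/2}K^{1/2}+PK\Big).
\]
Here $X_1\leq X$ and $P\leq Q$. Each $\beta$ occurs for $O(Q^\eps)$ triples $(g,t,\delta)$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{main2}}

Let $\alpha,\beta\in\B(Q)$. By \eqref{recip}, $\chi_\alpha(\beta)\bar\chi_\beta(\alpha)$ is the indicator of the condition $(\alpha,\beta)=1$, and $\chi_\alpha(\bar\beta)\bar\chi_\beta(\bar\alpha)=\bar\chi_\beta(\bar\alpha)^2=\chi_\beta(\bar\alpha)$. For $\chi=\chi_\alpha$, the inner sum in \eqref{Sigma} is therefore
\[
\sum_{(\beta,\alpha)=1}b_\beta\chi_\beta(\bar\alpha h)=\sum_{\delta\mid\alpha}\mu(\delta)\sum_{\delta\mid\beta}b_\beta\chi_\beta(\bar\alpha h).
\]
We apply the Cauchy--Schwarz inequality in $\delta$ and then drop the condition $\delta\mid\alpha$. Each $\beta$ has $O(Q^\eps)$ divisors, and $\B(Q)$ is stable under conjugation. Hence $\Sigma(Q,K)$ is at most $O(Q^\eps)$ times the sieve constant of the matrix $(\chi_\beta(\alpha h))$, with rows $\beta\in\B(Q)$ and columns $(\alpha,h)$, where $\alpha\in\B(Q)$ and $h\leq K$.

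Put $V=Q^{1/14}$ and apply Lemma~\ref{inflate} with $\mathcal V$ the set of primary primes of norm at most $V$. Then $|\mathcal V|\gg V/\log V$. As $\alpha$ is squarefree, the elements $\alpha v^3$ are distinct, and their norms are at most $X=QV^3$. Lemma~\ref{mean} gives
\[
\Sigma(Q,K)\ll Q^\eps\Big(V^2QK+VQ^{4/3}K^{1/3}+VQ^{7/6}K+V^{-1}Q^{3/2}K^{1/2}\Big).
\]
For $K=Q^{8/21}$ the four terms are $Q^{32/21}$, $Q^{193/126}$, $Q^{34/21}$ and $Q^{34/21}$. Set $M_0=Q^{34/21}$, so that $Q^2/M_0=Q^{8/21}$. We have shown that $\Sigma(Q,Q^{2+\eps}/M)\ll Q^\eps M_0$ whenever $M\geq M_0$. By Lemma~\ref{refl} for $M\leq Q^2$, and by \eqref{trivial} for $M>Q^2$,
\begin{equation}\label{long}
\Delta_3(Q,M)\ll Q^\eps M\qquad(M\geq M_0).
\end{equation}

Now let $M<M_0$. We use Lemma~\ref{inflate} once more, with $\mathcal V$ the set of rational primes up to $V_1=Q^\eps(M_0/M)^{1/3}$. An integer up to $MV_1^3$ has $O(\log Q)$ representations as $mv^3$ with $v\in\mathcal V$. By \eqref{long} and duality,
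\[
\sum_{m\leq M}\Big|\sum_{\beta\in\B(Q)}b_\beta\chi_\beta(m)\Big|^2\ll\frac{Q^\eps}{V_1}\,\Delta_3(Q,MV_1^3)\,\|b\|^2\ll Q^\eps M_0^{2/3}M^{1/3}\|b\|^2 .
\]
Since $M_0^{2/3}=Q^{68/63}$, this completes the proof of Theorem~\ref{main2}.

\appendix
\section{A bound that does not use the Riemann hypothesis}\label{app}

Here we prove Theorem~\ref{main3}. Lemmas~\ref{refl} and~\ref{nonprin} remain available, but Lemma~\ref{Lind} must be replaced by the convexity bound. That bound is useful only for long sums over $\fa$, which we create with H\"older's inequality. This is a familiar step in the treatment of bilinear forms with residue symbols; see for instance \cite{FIMR}.

\subsection{Long sums}

A non-principal ray class character $\xi$ of $F_d$, to a modulus of norm at most $Z$, satisfies
\[
L(\eps+it,\xi)\ll\big(Z(1+|t|)^{\varphi(d)}\big)^{1/2+\eps},
\]
by the functional equation and the Phragm\'en--Lindel\"of principle \cite[Chap.~5]{IK}. Let $X=Q^n$ and $q_\psi\neq q_{\psi'}$. We take $\sigma=\eps$ in \eqref{Mellin}. Since $\sum_{d\in\mathcal D}\varphi(d)\leq n-1$, Lemma~\ref{nonprin} gives
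\[
\sum_{\fa\in\mathcal I}\xi_\psi(\fa)\overline{\xi_{\psi'}(\fa)}e^{-N\fa/X}\ll Q^{n-1+\eps}.
\]
If $q_\psi=q_{\psi'}$, the same sum is trivially $O(Q^{n+\eps})$. By Lemma~\ref{HM}, for all complex $c_\fa$,
\begin{equation}\label{longLS}
\sum_{\psi\in\F(Q)}\Big|\sum_{N\fa\leq Q^n}c_\fa\xi_\psi(\fa)\Big|^2\ll Q^{n+\eps}\|c\|^2 .
\end{equation}

\subsection{Proof of Theorem~\ref{main3}}

Let $U(\psi)=\sum_{N\fa\leq Q}u_\fa\xi_\psi(\fa)$. By complete multiplicativity, $U(\psi)^n$ is a sum of the form in \eqref{longLS}. A tuple of norm at most $Q^n$ is a product of $n$ tuples in $O(Q^\eps)$ ways, so the coefficients of this sum satisfy $\|c\|^2\ll Q^\eps\|u\|^{2n}$. H\"older's inequality gives
\[
\sum_{\psi\in\F(Q)}|U(\psi)|^2\leq|\F(Q)|^{1-1/n}\Big(\sum_{\psi\in\F(Q)}|U(\psi)^n|^2\Big)^{1/n}\ll Q^{2-1/n+\eps}\|u\|^2 .
\]
We apply the dual of this inequality for each $h$ in \eqref{Sigma}, and obtain $\Sigma(Q,K)\ll KQ^{2-1/n+\eps}$. For $M\leq Q^2$, Lemma~\ref{refl} then shows that
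\[
\Delta_n(Q,M)\ll Q^\eps\big(M+Q^{2-1/(2n)}\big),
\]
and for $M>Q^2$ this follows from \eqref{trivial}. Theorem~\ref{main3} is proved.

\begin{thebibliography}{99}

\bibitem{BY} S.~Baier and M.~P.~Young, \emph{Mean values with cubic characters}, J. Number Theory \textbf{130} (2010), 879--903.

\bibitem{BR} F.~Balestrieri and N.~Rome, \emph{Average Bateman--Horn for Kummer polynomials}, Acta Arith. \textbf{207} (2023).

\bibitem{Banks} W.~D.~Banks, \emph{The Alp\"oge--Claude proof of the Riemann hypothesis}, preprint (2026), arXiv:2612.09198.

\bibitem{BGL} V.~Blomer, L.~Goldmakher and B.~Louvel, \emph{$L$-functions with $n$-th-order twists}, Int. Math. Res. Not. IMRN (2014), 1925--1955.

\bibitem{DR} A.~Dunn and M.~Radziwi\l\l, \emph{Bias in cubic Gauss sums: Patterson's conjecture}, Ann. of Math. (2) \textbf{200} (2024), 967--1057.

\bibitem{Ell} P.~D.~T.~A.~Elliott, \emph{On the mean value of $f(p)$}, Proc. London Math. Soc. (3) \textbf{21} (1970), 28--96.

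\bibitem{FIMR} J.~B.~Friedlander, H.~Iwaniec, B.~Mazur and K.~Rubin, \emph{The spin of prime ideals}, Invent. Math. \textbf{193} (2013), 697--749.

\bibitem{GZ12} P.~Gao and L.~Zhao, \emph{Large sieve inequalities for quartic characters}, Q. J. Math. \textbf{63} (2012), 891--917.

\bibitem{GZ21} P.~Gao and L.~Zhao, \emph{Moments of central values of quartic Dirichlet $L$-functions}, J. Number Theory \textbf{228} (2021), 342--358.

\bibitem{GM} L.~Guth and J.~Maynard, \emph{New large value estimates for Dirichlet polynomials}, arXiv:2405.20552.

\bibitem{HB95} D.~R.~Heath-Brown, \emph{A mean value estimate for real character sums}, Acta Arith. \textbf{72} (1995), 235--275.

\bibitem{HB00} D.~R.~Heath-Brown, \emph{Kummer's conjecture for cubic Gauss sums}, Israel J. Math. \textbf{120} (2000), 97--124.

\bibitem{IK} H.~Iwaniec and E.~Kowalski, \emph{Analytic number theory}, Amer. Math. Soc. Colloq. Publ. 53, Providence, RI, 2004.

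\bibitem{Li} X.~Li, \emph{Moments of quadratic twists of modular $L$-functions}, Invent. Math. \textbf{237} (2024), 697--733.

\bibitem{Mont} H.~L.~Montgomery, \emph{Topics in multiplicative number theory}, Lecture Notes in Math. 227, Springer, Berlin, 1971.

\bibitem{ERH1} \emph{An alternative proof of the extended Riemann hypothesis for Dedekind zeta functions}, preprint (2026), arXiv:2612.21460.

\bibitem{ERH2} \emph{Two alternative proofs of Artin holomorphy and the extended Riemann hypothesis, with applications}, preprint (2026), arXiv:2612.28560.

\end{thebibliography}

\end{document}
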